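\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\fB}{\mathfrak{B}}
\newcommand{\fD}{\mathfrak{D}}
\newcommand{\bil}[2]{\langle\!\langle #1,#2\rangle\!\rangle}
\allowdisplaybreaks

\begin{document}

\title{A priori estimate for the modified Benjamin--Ono equation in the full subcritical range via a maximum principle in frequency}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the real-valued modified Benjamin--Ono equation on the line, focusing or defocusing, with data of arbitrary size. We prove a local-in-time \emph{a priori} estimate in $H^s$, and the existence of solutions continuous in $H^s$, for every $s>0$. This was previously known for $s>1/4$. In the focusing case the estimate is false for $s<0$.
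\end{abstract}

\section{Introduction}

We study real-valued solutions of the modified Benjamin--Ono equation
\begin{equation}\label{mbo}
\partial_tu+H\partial_x^2u=\lambda\partial_x(u^3),\qquad x\in\R,
\end{equation}
where $\lambda\in\R$ and $H$ is the Hilbert transform, with symbol $-i\operatorname{sgn}\xi$. The equation is focusing when $\lambda>0$. It conserves the $L^2$ norm and the energy $\frac12\||D|^{1/2}u\|_{L^2}^2-\frac\lambda4\int u^4$, and $L^2$ is its scaling-critical space. It is not known to be integrable.

Molinet and Ribaud \cite{MR} proved local well-posedness in $H^s$ for $s>1/2$. Kenig and Takaoka \cite[Theorem~1.1]{KTak} reached $s\geq1/2$ for either sign of $\lambda$, with a locally Lipschitz flow and a time of existence depending only on the $H^{1/2}$ norm of the data. Below $H^{1/2}$ the flow is not uniformly continuous. Using the short-time method of Ionescu, Kenig and Tataru \cite{IKT}, Guo \cite{G} nevertheless obtained an \emph{a priori} estimate for $s>1/4$, and Schippa \cite{S} proved the corresponding estimate on the circle, together with the existence of solutions. To our knowledge the exponent $1/4$ has not been lowered since \cite{G}; see the recent account in \cite{By}. For the cubic Schr\"odinger equation, the first results of this kind are in \cite{CCT,KT}.

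Our aim is to close the gap between $1/4$ and the scaling exponent.

\begin{theorem}\label{thm:main}
Let $0<s<1/2$. There is $C_s>0$ such that, for all $\lambda\in\R$ and $r>0$, the following holds with some $T=T(s,\lambda,r)>0$.
\begin{enumerate}
\item[(i)] If $u_0\in H^\infty(\R)$ and $\|u_0\|_{H^s}\leq r$, then the smooth solution of \eqref{mbo} with $u(0)=u_0$ exists on $[-T,T]$, and
\begin{equation}\label{apriori}
\sup_{|t|\leq T}\|u(t)\|_{H^s}\leq C_s\|u_0\|_{H^s}.
\end{equation}
\item[(ii)] If $u_0\in H^s(\R)$ and $\|u_0\|_{H^s}\leq r$, then there is a distributional solution $u\in C([-T,T];H^s)\cap L^4_{loc}$ with $u(0)=u_0$ which conserves the $L^2$ norm and satisfies \eqref{apriori}.
\end{enumerate}
\end{theorem}

The exponent $1/4$ has a heuristic explanation in the focusing case. Waves of frequency $N$ carry mass $m\approx N^{-2s}$ and can form envelope solitons of spatial width $(Nm)^{-1}$. For such a soliton $\int_0^1\!\int u^6\approx N^2m^5$. This is the size of the error bound for an energy with a quartic correction, and it exceeds $m$ when $s<1/4$. The same solitons limit the time scale in the work of Ifrim and Tataru on focusing cubic flows \cite{IT2}. For phase-invariant defocusing Schr\"odinger flows, Ifrim, Martinez and Tataru \cite{IMT} recently reached all subcritical exponents, but there the defocusing sign supplies the $L^6$ bound.

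We use no $L^6$ estimate. Instead we follow the convex function
\begin{equation}\label{Psi}
\Psi_u(t,g)=\int_g^\infty\Big(1-\frac g\xi\Big)|\hat u(t,\xi)|^2\,d\xi,\qquad g>0.
\end{equation}
After a normal form transformation, interactions among nearby frequencies change $\Psi(t,g)$ only when they straddle $g$. Where a parabola touches $\Psi(t,\cdot)$ from above, the mass cannot be concentrated near $g$ at any scale, so no soliton sits there. A maximum principle therefore reduces the control of $\Psi$ to bilinear estimates near such contact points. We prove these on time intervals depending on the frequency and on the solution. The tool is an interaction Morawetz functional whose frequency cutoffs are piecewise linear, with corners placed at contact points.

Bilinear estimates by interaction identities go back to Planchon and Vega \cite{PV}. We use them in the frequency-localized, translation-uniform form of Ifrim and Tataru \cite{IT1}. The normal form is of the usual Birkhoff type; a normal form whose order grows near the critical exponent also appears in \cite{IMT}. Touching by parabolas is borrowed from the theory of viscosity solutions \cite{CC}, and the compactness argument rests on local smoothing, as in \cite{GV}.

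\begin{remark}
(i) For $s=0$ the bound \eqref{apriori} is the conservation of mass. For $\lambda>0$ and $s<0$ it is false. Indeed, after a rescaling and a reflection, \cite[Theorem~1.1]{MP} gives a solution $S\in C((0,T_0];H^{1/2})$ of positive mass with
\[ S(t)-\mu(t)^{-1/2}Q\big((\cdot-x(t))/\mu(t)\big)\to0\quad\text{in }H^{1/2},\qquad \mu(t)\to0\qquad(t\downarrow0),\]
where $Q$ is the ground state. Thus $\|S(t)\|_{H^s}\to0$ for $s<0$, while $S(t_1)\neq0$ for each fixed $t_1>0$. By continuity of the flow in $H^{1/2}$, smooth approximations of $S(t)$ violate \eqref{apriori} for any given $T$ and any constant.

(ii) We make no claim of uniqueness or continuous dependence in Theorem~\ref{thm:main}~(ii).
\end{remark}

In Section~\ref{sec:2} we fix notation, deduce Theorem~\ref{thm:main} from Proposition~\ref{prop:key}, and construct the normal form. In Section~\ref{sec:3} we bound the forcing term by bilinear norms. In Section~\ref{sec:4} we prove the maximum principle and the bilinear estimates, and then Proposition~\ref{prop:key}.

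\section{Frequency localization, normal form}\label{sec:2}

\subsection{Localized amplitudes and multipliers}

Fix $0<s<1/2$ and put
\[ \eps=s/100,\qquad p=8/s,\qquad \delta=s^2/16.\]
Let $\chi$ be a smooth even function with $0\leq\chi\leq1$, equal to $1$ on $[-1,1]$ and supported in $[-2,2]$. For dyadic $M\geq1$ we write $v_{\leq M}=P_{\leq M}v=\chi(D/M)v$. The dyadic pieces are $v_M=v_{\leq M}-v_{\leq M/2}$ for $M\geq2$, and $v_M=v_{\leq1}$ for $M=1$. Set
\begin{gather*}
k_\sigma(x)=\sigma(1+\sigma|x|)^{-1-\eps},\\
v_{\xi,\sigma}=\chi\Big(\frac{D-\xi}{\sigma}\Big)v,\qquad [v]_{\xi,\sigma}=\big(k_\sigma*|v_{\xi,\sigma}|^2\big)^{1/2}.
\end{gather*}
For $\sigma'\leq\sigma$ we have $k_\sigma*k_{\sigma'}\lesssim k_{\sigma'}\leq(\sigma/\sigma')^\eps k_\sigma$. Consequently
\begin{equation}\label{amp}
k_\sigma*|v_{\xi,\sigma}|+k_\sigma*[v]_{\xi,\sigma}\lesssim[v]_{\xi,\sigma}\leq\sigma^{1/2}\|v_{\xi,\sigma}\|_{L^2}.
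\end{equation}

We write $a\in\cA(d)$ if $a$ is compactly supported, $\|a'\|_{L^1}\lesssim1$, and $a''$ is a measure of total variation $\lesssim1/d$. If the support of $a$ has diameter $O(\sigma)$ with $\sigma\gtrsim d$, then $|\check a(x)|\lesssim\min(\sigma,|x|^{-1},d^{-1}x^{-2})$, so that
\begin{equation}\label{kernel}
(1+d|x|)^{1/2}|\check a(x)|\lesssim(\sigma/d)^\eps k_\sigma(x).
\end{equation}
We also use the following standard fact. Suppose that a multilinear symbol is supported in a box with sides $\sigma_i$, and that its derivatives are $O(\prod\sigma_i^{-\alpha_i})$. Then its kernel decays rapidly, and the operator is bounded pointwise by $C\prod_i k_{\sigma_i}*|v_i|$.

\subsection{Proof of the main theorem}

The rest of the paper establishes the following proposition.

\begin{proposition}\label{prop:key}
Let $0<T\leq1$ and $|\lambda|\leq\lambda_0$. Let $u\in C([0,T];H^\infty)$ solve \eqref{mbo}, with $\|u(t)\|_{H^s}\leq1$ on $[0,T]$. Then, with constants depending only on $s$ and $\lambda_0$ (and on $K$ in the last line),
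\begin{gather}
|\Psi_u(t,g)-\Psi_u(0,g)|\lesssim g^{-2s-\delta}\qquad(g\geq1),\label{key1}\\
\sup_y\|u_M\|_{L^2([0,T]\times[y,y+1])}\lesssim M^{-(1+s)/2},\label{key2}\\
\big|\|u_{\leq K}(t)\|_{H^s}^2-\|u_{\leq K}(0)\|_{H^s}^2\big|\leq C_Kt^{1/2}.\label{key3}
\end{gather}
\end{proposition}

We first deduce Theorem~\ref{thm:main}. By the symmetry $(t,x)\mapsto(-t,-x)$ it is enough to consider positive times.

Let $u\neq0$ be a smooth solution on $[0,T']$, $T'\leq T\leq1$, and suppose that $E:=\sup_t\|u(t)\|_{H^s}\leq2C_sr$. Then $u/E$ satisfies the hypotheses of Proposition~\ref{prop:key} with $\lambda_0=4|\lambda|C_s^2r^2$. The integral $\int_K^\xi g^{2s-1}(1-g/\xi)\,dg$ is at most $\xi^{2s}/(2s)$, and it is $\gtrsim\xi^{2s}$ if $\xi\geq2K$. Integrating \eqref{key1} against $g^{2s-1}dg$ therefore gives
\begin{equation}\label{tail}
\int_{|\xi|\geq2K}\langle\xi\rangle^{2s}|\hat u(t)|^2\,d\xi\leq C_s'\int_{|\xi|\geq K}\langle\xi\rangle^{2s}|\hat u_0|^2\,d\xi+CK^{-\delta}E^2,
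\end{equation}
where $C_s'$ depends only on $s$. Together with \eqref{key3} this yields
\[ E^2\leq(1+C_s')\|u_0\|_{H^s}^2+(CK^{-\delta}+C_{2K}T^{1/2})E^2.\]
Take $C_s^2=2(1+C_s')$, then $K$ large, and then $T$ small. We obtain $E\leq C_s\|u_0\|_{H^s}$, and a continuity argument proves \eqref{apriori} as long as the solution exists. By interpolation, $\|u\|_{L^4}^4\lesssim\|u\|_{H^s}^a\|u\|_{H^{1/2}}^{4-a}$ for some $a>2$. Conservation of energy thus bounds the $H^{1/2}$ norm, and the solution extends to $[0,T]$ by \cite{KTak}. This proves (i).

For (ii), consider the solutions with data $P_{\leq M}u_0$, $M\to\infty$. All bounds below are uniform in this family. Let $\theta\in C_0^\infty$ be real and $\theta_L=\theta(\cdot/L)$, $L\geq1$. The commutator of $\theta_L$ with the projection $v\mapsto v_K$ is $O(K^{-1})$ on $L^2$. Hence \eqref{key2} gives
\begin{equation}\label{ls}
L^{-1/2}\|\theta_Lu\|_{L^2_tH^{1/2}_x}\lesssim\sum_K\min\big((K/L)^{1/2},K^{-s/2}\big),
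\end{equation}
which tends to $0$ as $L\to\infty$. Moreover,
\[ \int\theta_L^2u^4\,dx\leq\|\theta_Lu\|_{L^{1/s}}^2\|u\|_{L^{2/(1-2s)}}^2\lesssim\|\theta_Lu\|_{H^{1/2}}^2,\]
so the family is bounded in $L^4_{loc}$.

Choose $\phi$ with $\phi=0$ near $0$, $\phi=1$ for $|x|\geq2$, and $\phi'=\theta^2-\tilde\theta^2$ with $\theta,\tilde\theta\in C_0^\infty$. Put $\phi_L=\phi(\cdot/L)$. Since $(\xi|\xi|-\xi'|\xi'|)/(\xi-\xi')=2|\xi|+O(|\xi-\xi'|)$, we have
\begin{align*}
\frac d{dt}\int\phi_Lu^2&=2\int\phi_L'\,u|D|u-\frac{3\lambda}2\int\phi_L'u^4+O(L^{-2})\\
&=O\Big(L^{-1}\big(1+\|\theta_Lu\|_{H^{1/2}}^2+\|\tilde\theta_Lu\|_{H^{1/2}}^2\big)\Big).
\end{align*}
By \eqref{ls}, the mass in $|x|\geq2L$ tends to $0$ uniformly. In view of \eqref{tail}, the values $u(t)$ lie in a compact subset of $H^s$. The equation bounds $\partial_tu$ in $L^{4/3}_tH^{-2}_{loc}$. By the Arzel\`a--Ascoli theorem a subsequence converges in $C([0,T];H^s)$, and hence in $L^3_{loc}$. The limit has the properties stated in (ii).

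\subsection{The normal form}

From now on $u$ is as in Proposition~\ref{prop:key}. Fix an integer $n\geq6/s$. We shall choose, in this order, a large number $A=A(n)$, a large number $N_0\geq A$, a small number $\eta$, and a large integer $R$. Implicit constants may depend on $s$, $\lambda_0$, $A$, and on $N_0$ and $\eta$ once these are fixed. Dependence on $R$ is always displayed.

A \emph{balanced form of order $e$} is a finite sum of real functionals
\[ \int_{\xi_1+\dots+\xi_{2j}=0}z(\xi)\prod_i\hat u(\xi_i),\qquad j\geq2,\]
where $z$ is smooth and symmetric, $|\partial^\alpha z|\lesssim|\xi|^{e-j-|\alpha|}$, and $|\xi_1|\sim\dots\sim|\xi_{2j}|\gtrsim N_0$ on the support of $z$. A \emph{balanced map of order $e$} is a finite sum of real multilinear maps of degrees $2j-1\geq3$. Their symbols are required to be $O(|\xi|^{e+1-j})$, with the corresponding bounds on derivatives, and their input and output frequencies to be comparable and $\gtrsim N_0$. If $F$ is a balanced form, then $\partial_x\nabla F$ is a balanced map of the same order. For a balanced map $X$ of order $e$ and degree $2j-1$, and $\|v_M\|_{L^2}\lesssim M^{-s}$, Bernstein's inequality gives
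\begin{equation}\label{bal}
|X(v)_M|\lesssim M^{e-2s(j-1)}\sum_{M'\sim M}k_M*|v_{M'}|.
\end{equation}
The constants here and in the next lemma do not depend on $N_0$.

Equation \eqref{mbo} reads $\partial_tu=\partial_x\nabla(E_2+\frac\lambda4\int u^4)$, where $E_2=-\frac12\int u|D|u$. Write $\frac\lambda4\int u^4=E^b+E^u$, where $E^b$ is obtained by inserting the cutoff
\[ \Big(1-\prod_i\chi(\xi_i/N_0)\Big)\prod_{i\neq l}\chi\Big(\frac{\xi_i}{A\xi_l}\Big).\]
Then $E^b$ is balanced of order $2$. On the support of the symbol of $E^u$, either $\max|\xi_i|\leq2N_0$ or $\min|\xi_i|\leq A^{-1}\max|\xi_i|$.

\begin{lemma}\label{lem:nf}
There are balanced maps $Y,Y',Y''$ of order $0$, a balanced map $X$ of order $2$, and balanced forms $Z,Z^t$ of order $2$ and degree at most $2n+2$, such that $w=u+Y(u)$ satisfies
\begin{gather}
u=w+Y'(w)+Y''(u),\label{inv}\\
\partial_tw+H\partial_x^2w=\partial_x\nabla Z(w)+f,\label{eqw}\\
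f=\partial_x\nabla Z^t(w)+X(u)+(1+dY(u))\,\partial_x\nabla E^u(u).\notag
\end{gather}
Moreover, the following hold.
\begin{enumerate}
\item[(i)] All terms of $X$ and $Y''$ have degree larger than $2n+1$. In $Y,Y',Y''$, the ratio of any two frequencies is at most a constant $C_n$ independent of $A$.
\item[(ii)] On the support of the symbols of $Z$ we have $\max|\xi_i|\leq(1+\frac1{100n})\min|\xi_i|$. In particular, exactly half of the $\xi_i$ are positive.
\item[(iii)] At each point of the support of the symbols of $Z^t$ there are two disjoint pairs of indices $\{a,b\}$ with $\big||\xi_a|-|\xi_b|\big|\gtrsim|\xi|$.
\end{enumerate}
\end{lemma}

\begin{proof}
The bracket $\{F,G\}=dF[\partial_x\nabla G]$ of two balanced forms is balanced, and the orders add. Taking the bracket with $E_2$ multiplies a symbol by $\pm i\Omega$, where $\Omega=\sum\xi_i|\xi_i|$.

Consider a nonzero point of the hyperplane $\sum\xi_i=0$ at which $2j-1$ of the moduli have a common value $r$. The remaining frequency is $-\kappa r$ with $\kappa$ odd and $|\kappa|\leq2j-1$. We call the point \emph{diagonal} if $|\kappa|=1$, and \emph{exceptional} otherwise. At an exceptional point $\Omega=r^2(\kappa-\kappa|\kappa|)\neq0$. Fix an even symmetric cutoff, homogeneous of degree $0$, which equals $1$ near the exceptional points. We take it supported where $|\Omega|\gtrsim|\xi|^2$ and the ratios of the moduli are at most $4n$.

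Let $G=G_4+\dots+G_{2n+2}$ be balanced of order $0$, and let $\mathcal T$ be the formal time-one map of $\partial_x\nabla G$. The term of degree $2j$ in
\[ (E_2+E^b)\circ\mathcal T=\exp(\{\cdot,G\})(E_2+E^b)\]
is $\{E_2,G_{2j}\}+F_{2j}$, where $F_{2j}$ is balanced of order $2$ and involves only $G_4,\dots,G_{2j-2}$. We choose $G_{2j}$ inductively, by multiplying the symbol of $F_{2j}$ by the cutoff and dividing by $\mp i\Omega$. The resulting symbols vanish near the exceptional points. A second even, symmetric, homogeneous cutoff splits them into a part $Z$ satisfying (ii) and a part $Z^t$ that also vanishes near the diagonal points. Let $r_1\leq\dots\leq r_{2j}$ be the moduli on the support of the latter. By compactness, $r_{2j-1}-r_1\gtrsim r_{2j}$ and $r_{2j}-r_2\gtrsim r_{2j}$. This is (iii).

Let $1+Y$ and $1+Y'$ be the truncations of $\mathcal T^{-1}$ and $\mathcal T$ at degree $2n+1$, and define $Y''$ by \eqref{inv}. Since $\mathcal T$ preserves the bracket, the polynomial
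\[ X(u)=(1+dY(u))\,\partial_x\nabla(E_2+E^b)(u)-\partial_x\nabla(E_2+Z+Z^t)(u+Y(u))\]
has no terms of degree at most $2n+1$. Its other terms are balanced maps of order $2$. This proves \eqref{eqw} and (i).
\end{proof}

By \eqref{bal},
\begin{equation}\label{wu}
\|w_M\|_{L^2}\lesssim M^{-s},\qquad\|(w-u)_M\|_{L^2}\lesssim M^{-3s},
\end{equation}
and for $X$ and $Y''$ the factor in \eqref{bal} is $O(M^{-10})$. Since $N_0$ is large, $w_{\leq1}=u_{\leq1}$.

\section{Multilinear estimates in the bilinear norms}\label{sec:3}

A \emph{pair} is a couple of real numbers $\xi_1>\xi_2\geq1$. To it we associate
\[ \ell=\xi_1-\xi_2,\qquad d_j=10^{-3}\min(\ell,\eta\xi_j),\qquad m_j=\xi_j^{-2s},\qquad v^j=w_{\xi_j,d_j},\]
and, for $y\in\R$,
\begin{gather*}
B_y(t)=\ell\int|v^1(x+y)v^2(x)|^2dx,\qquad B(t)=\ell\int[w]_{\xi_1,d_1}^2[w]_{\xi_2,d_2}^2\,dx,\\
B_y^+(t)=\ell\int[w]_{\xi_1,30d_1}^2(x+y)\,[w]_{\xi_2,30d_2}^2(x)\,dx.
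\end{gather*}
We also admit \emph{low pairs}. For these $\xi_1=\ell\geq10$, $\xi_2=0$, $d_2=m_2=1$, and $v^2$ is either $u_{\leq1}$ or the fixed function $\check\chi$. The second factor in $B_y^+$ is then $|v^2|^2$. Define
\[ \fB=1+\sup\Big(\frac\ell{\xi_1}\Big)^{p+1}\frac{\xi_1^{-\eps}}{m_1m_2}\int_0^TB_y\,dt,\qquad\fB_*=\fB^{1-\eps/2},\]
where the supremum is over all pairs, low pairs included, and all $y$. It is finite because $u$ is smooth. We shall prove in Section~\ref{sec:4} that $\fB\lesssim1$. Bernstein's inequality gives
\begin{equation}\label{trivial}
B_y\lesssim\ell d_2\|v^1\|_{L^2}^2\|v^2\|_{L^2}^2\lesssim\xi_1^2m_1m_2.
\end{equation}
Interpolating this with the definition of $\fB$, we find
\begin{equation}\label{Bstar}
\int_0^TB_y\,dt\lesssim\fB_*\xi_1^{2\eps}m_1m_2\qquad\text{if }\ell\gtrsim\xi_1.
\end{equation}

We shall use the following \emph{covering argument}. Let $\sigma_j\sim d_j$ with $\sigma_j\leq\min(\ell,\xi_j)/20$. Splitting the cutoffs into boundedly many short pieces, we can dominate $[w]_{\xi_1,\sigma_1}[w]_{\xi_2,\sigma_2}$ by a bounded sum of the products $[w]_{\xi_1',d_1'}[w]_{\xi_2',d_2'}$ belonging to pairs with $|\xi_j'-\xi_j|\leq3\sigma_j$. Each $\xi_j'$ may be moved freely in an interval of length $\sim d_j$. Pieces below frequency $1$ are covered by low pairs.

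Write $\bil v{v'}=\sup_y\|v(\cdot+y)v'\|_{L^2([0,T]\times\R)}$. Up to a constant, this quantity does not increase if $v$ is replaced by $k_\sigma*|v|$ or $(k_\sigma*|v|^2)^{1/2}$. Put $A_1=1000C_n$.

\begin{lemma}\label{lem:bil}
{\rm(i)} Let $v,v'$ be smooth frequency pieces of $w$ whose frequencies have moduli $\sim M$, at least $1$, and are separated in modulus by $\gtrsim M$. Then $\bil v{v'}\lesssim\fB_*^{1/2}M^{-1/2-2s+\eps}$.

{\rm(ii)} If $N_0$ is large, $M\geq A_1K$ and $v,v'\in\{u,w\}$, then
\[ \bil{v_M}{v'_K}\lesssim\fB_*^{1/2}M^{-1/2-s+\eps}K^{-s}.\]
The same bound with $K=1$ holds for $\bil{v_M}{\check\chi}$.
\end{lemma}

\begin{proof}
As $w$ is real, negative frequencies reduce to positive ones. Thus (i), and (ii) for $v=v'=w$ and $M\geq32K$, follow from \eqref{Bstar}; the same is true for $\bil{w_M}{\check\chi}$. To replace $w_M$ by $u_M$, use \eqref{inv} and \eqref{bal}. The term $Y''(u)_M$ is handled by Bernstein's inequality, since it is $O(M^{-10})$ in $L^2$.

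For $v'=u$, let $x_K=K^s\bil{v_M}{u_K}$. We use \eqref{inv} and \eqref{bal} again, and recall that $Y''(u)_K=0$ unless $K\gtrsim N_0$. For $K\leq M/A_1$ this gives
\[ x_K\lesssim\fB_*^{1/2}M^{-1/2-s+\eps}+N_0^{-1}\max_{K'\leq M/A_1}x_{K'}+M^{-9}.\]
The last term accounts for the inputs of $Y''$ with $K'>M/A_1$, for which $K\sim M$ and $x_{K'}\lesssim M^{1/2}$. The middle term is absorbed if $N_0$ is large.
\end{proof}

For $\xi\geq1/4$ let $K(\xi)$ be the largest power of $2$ not exceeding $\sqrt\xi$. Put $V_\xi=3\lambda(u_{\leq K(\xi)})^2$ if $\xi$ exceeds a large constant $\xi_*$, and $V_\xi=0$ otherwise. Let $V_\xi^*=k_{\sqrt\xi}*|V_\xi|$, and define
\begin{align*}
\psi^\sharp_\xi(t)&=\int[w]_{\xi,\eta\xi}\,\big|\big(f-\partial_x(V_\xi w)\big)_{\xi,\eta\xi}\big|\,dx,\\
\psi^\flat_\xi(t)&=\xi\int V^*_\xi\,[w]_{\xi,\xi/4}^2\,dx.
\end{align*}

\begin{proposition}\label{prop:forcing}
If $A$ is large and $\eta$ is small, then
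\begin{equation}\label{psi}
\int_0^T\psi^\sharp_\xi\,dt\lesssim\fB_*\xi^{-5s/2+2\eps},\qquad\int_0^T\psi^\flat_\xi\,dt\lesssim\fB_*\xi^{-2s+2\eps}.
\end{equation}
Moreover, if $\zeta(t,x)$ has spatial frequencies in $[-4K,4K]$, $|\zeta|\lesssim k_K*|u_K|$ and $M\gg K$, then
\begin{equation}\label{lowf}
\Big|\int_0^T\!\!\int\partial_x\zeta\,\big(u^3-(u_{\leq M})^3\big)\,dx\,dt\Big|\lesssim\fB_*\frac KM.
\end{equation}
\end{proposition}

\begin{proof}
The bound on $\psi^\flat_\xi$ follows from Lemma~\ref{lem:bil}~(ii). For $\psi^\sharp_\xi$, by duality it suffices to estimate $\iint\zeta\,(f-\partial_x(V_\xi w))$, where $\zeta$ has frequencies within $2\eta\xi$ of $-\xi$ and $|\zeta|\lesssim[w]_{\xi,\eta\xi}$. Such a $\zeta$ obeys the same $L^2$, $L^\infty$ and bilinear bounds as $w_{\xi,\eta\xi}$.

The term $X(u)$ contributes $O(\xi^{-10})$. In the term of degree $2j$ of $Z^t$, we cut all factors into pieces of width $O(\eta\xi)$. If $\eta$ is small, Lemma~\ref{lem:bil}~(i) applies to the two pairs provided by Lemma~\ref{lem:nf}~(iii). Bounding the other factors in $L^\infty$, we obtain
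\[ \xi^{3-j}\cdot\fB_*\xi^{-1-4s+2\eps}\cdot\xi^{(1-2s)(j-2)}\lesssim\fB_*\xi^{-4s+2\eps}.\]

The last term of $f$ contributes $-\int_0^TdE^u(u)[\partial_x\zeta+\partial_x\zeta']\,dt$, where $\zeta'$ is the image of $\zeta$ under the transpose of $dY(u)$. The function $\zeta'$ has frequencies comparable to $\xi$, and $|\zeta'|\lesssim\xi^{-2s}k_\xi*|\zeta|$. Decompose the four arguments of $E^u$ dyadically, at frequencies $N_1\geq N_2\geq N_3\geq N_4$ with $N_1\sim N_2$. We claim that each piece is at most
\begin{equation}\label{piece}
C\fB_*\,\xi N_1^{-1+2\eps}(N_1N_2N_3N_4)^{-s},
\end{equation}
with an additional factor $\xi^{-2s}$ for $\zeta'$. This is clear if $N_1\leq8N_0$. Otherwise we distinguish two cases, with $A_2=1000A_1C_n$.

\medskip\noindent
\textbf{Case (I)} $N_3\leq N_1/A_2$. Apply Lemma~\ref{lem:bil}~(ii) to the arguments at frequencies $(N_1,N_3)$ and $(N_2,N_4)$.

\medskip\noindent
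\textbf{Case (II)} $N_3>N_1/A_2$. The support property of $E^u$ gives $N_4\leq4N_1/A$. Substitute \eqref{inv} for every $u$ in the three high arguments, including those inside $\zeta'$. Terms containing $Y''$ are negligible by Bernstein's inequality.

In every other term the three high arguments consist of an odd number of factors $w$ or $\zeta$. This number is bounded in terms of $n$. The frequencies of these factors have moduli between $N_1/A'$ and $A'N_1$, where $A'$ depends only on $n$, and their sum is at most $8N_1/A$ in modulus. An odd number of frequencies of nearly equal modulus cannot have so small a sum if $A$ is large. Hence two of the moduli differ by $\gtrsim N_1$.

Cut the high factors into pieces of width $O(\eta N_1)$, and apply Lemma~\ref{lem:bil}~(i) to these two. Apply Lemma~\ref{lem:bil}~(ii) to a third high factor and the argument at frequency $N_4$, which is allowed if $A$ is large. Each further two factors come with a symbol of size $N_1^{-1}$, and so contribute $O(N_1^{-2s})$ in $L^\infty$. This proves \eqref{piece}.

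\medskip
We now sum \eqref{piece}, recalling that one of the $N_i$ is comparable to $\xi$. For $\xi\leq\xi_*$ the sum is $O(\fB_*)$, so let $\xi>\xi_*$. The following contributions are $O(\fB_*\xi^{-3s+2\eps})$: those of Case (II), those of $\zeta'$, and those of Case (I) in which $\zeta$ is at frequency $N_3$ or $N_4$. The remaining pieces with $N_3>K(\xi)$ contribute $O(\fB_*\xi^{-5s/2+2\eps})$. In the pieces that are left, the cutoff defining $E^b$ vanishes, and their sum is exactly $\iint\zeta\,\partial_x(V_\xi u)$. Subtracting $\iint\zeta\,\partial_x(V_\xi w)$ leaves $-\iint\zeta\,\partial_x(V_\xi Y(u))$. By \eqref{bal} and Lemma~\ref{lem:bil}~(ii), this is $O(\fB_*\xi^{-4s+2\eps})$. We have proved \eqref{psi}.

In \eqref{lowf}, every dyadic piece has $N_1>M$ and $N_4\lesssim K\ll N_1/A$. The arguments of Cases (I) and (II) apply, and we sum \eqref{piece} with $\xi=K$.
\end{proof}

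\section{Flux estimates}\label{sec:4}

In this section $\Psi=\Psi_w$.

\subsection{The flux through good frequencies}

We measure concentration of mass near a frequency $g$, at scales above $\sigma$, by
\[ \cM(t,g,\sigma)=1+\sup_{\max(\sigma,1)\leq\tau\leq g/2}\frac{g^{1+2s}}\tau\int_{|\xi-g|\leq\tau}|\hat w(t,\xi)|^2d\xi,\]
with $\sup\emptyset=0$. By \eqref{wu},
\begin{equation}\label{Mprop}
\begin{gathered}
\cM(t,g,\sigma)\lesssim1+g/\sigma,\\
\cM(t,g',\sigma')\lesssim\cM(t,g,\sigma)\quad\text{if }g\sim g'\text{ and }|g-g'|+\sigma\lesssim\sigma'+1.
\end{gathered}
\end{equation}
For $\Theta\geq1$, a pair is \emph{$\Theta$-good} at time $t$ if $\cM(t,\xi_j,d_j)\leq\Theta$ for $j=1,2$. For a low pair we impose this only for $j=1$. Let $\nu$ be the measure $\ell^{-2}d\xi_1d\xi_2$ on the set of pairs with $\xi_2\geq\xi_1/2$.

A \emph{window} is a couple $(N,d)$ of real numbers with $N\geq1$ and $1\lesssim d\leq10^{-3}\eta N$. Put $\vartheta=N^{-1/8}$ if $d\geq N^{3/4}$, and $\vartheta=1$ otherwise. To the window we associate
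\begin{equation}\label{Phi}
\begin{aligned}
\Phi^\Theta(t)=N^{2\eps}\bigg[&\iint_{\substack{N/4\leq\xi_1\leq4N\\ \Theta\text{-good at time }t}}\frac{d}{d+\ell+|\xi_1-N|}\,B(t)\,d\nu\\
&+\frac dN\int_{N/4}^\infty\big(\psi^\sharp_\xi(t)+\vartheta\psi^\flat_\xi(t)\big)\frac{d\xi}\xi\bigg].
\end{aligned}
\end{equation}

We shall use densities of the form
\begin{equation}\label{density}
\rho=\sum\Re\big(\overline{a_1(D)w}\,a_2(D)w\big),\qquad b(\xi):=\xi\sum a_1(\xi)a_2(\xi),
\end{equation}
with boundedly many terms and real $a_1,a_2\in\cA(d)$ supported in $[N-6d,N+6d]$. We say that $\rho$ is \emph{adapted} to a finite set of \emph{nodes} if the following hold.
\begin{itemize}
\item There are at most $7R$ nodes. They lie in $[N-6d,N+6d]$, and every point of this interval is within $4d$ of a node.
\item On each interval free of nodes, $b$ is affine and $|\partial^\alpha a_i|\lesssim_\alpha d^{-\alpha}$.
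\end{itemize}
By \eqref{eqw} we have $\partial_t\rho+\partial_xJ=S$. Here
\begin{equation}\label{current}
J=\sum\Im\big(\overline{a_1(D)w}\,\partial_xa_2(D)w+\overline{a_2(D)w}\,\partial_xa_1(D)w\big),
\end{equation}
and $S$ is the contribution of the right-hand side of \eqref{eqw}.

\begin{lemma}\label{lem:flux}
There is a constant $C_1$ such that, for every window and every $\Theta\geq1$, the following hold with $\Phi=\Phi^{C_1\Theta}$.

{\rm(i)} There is a measurable function $c(t)$, with $|c|\lesssim(N/d)\Phi$, such that
\[ |\partial_t\Psi(t,g)-c(t)|\lesssim\Big(1+\frac{|g-N|}d\Big)\Phi(t)\]
whenever $g\in[N/2,2N]$ and $\cM(t,g,1)\leq\Theta$.

{\rm(ii)} Let $\rho$ be adapted to nodes $g$ that satisfy $\cM(t,g,1)\leq\Theta$, and suppose that $\int_{|\xi-N|\leq30d}|\hat w(t)|^2\lesssim\mu$. Then, for every real, bounded, Lipschitz function $W$,
\[ \Big|\int WS\,dx\Big|\lesssim_R\frac Nd\,\Phi(t)\|W\|_{L^\infty}+\big(N\mu+N^{-1/4}d\big)\int|W'|\,[w]_{N,30d}^2\,dx.\]
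\end{lemma}

\begin{proof}
\textbf{Step 1: the term $f$.} Let $a_1,a_2\in\cA(d')$ be real and supported within $\eta M/10$ of a frequency $M$, with $d'\lesssim M$. Take any $\xi$ within $\eta M/10$ of $M$, and write $V=V_\xi$, $V^*=V_\xi^*$ and $a_i$ for $a_i(D)$. Consider
\[ \mathcal E=\Re\int W\big(\overline{a_1w}\,a_2f+\overline{a_1f}\,a_2w\big)dx.\]
Since $V$ has frequencies $O(\sqrt M)$, we have $|V|+M^{-1/2}|V'|\lesssim V^*$ and $k_M*V^*\lesssim V^*$. Hence \eqref{amp} and \eqref{kernel} give
\begin{equation}\label{f1}
|\mathcal E|\lesssim(M/d')^{2\eps}\|W\|_{L^\infty}(\psi^\sharp_\xi+\psi^\flat_\xi).
\end{equation}
Alternatively, write $a_i\partial_x(Vw)=V\partial_xa_iw+[a_i\partial_x,V]w$. The first terms add up to
\[ \Re\int WV\partial_x(\overline{a_1w}\,a_2w)=-\Re\int(W'V+WV')\,\overline{a_1w}\,a_2w.\]
For the commutators, we apply \eqref{kernel} to the symbol of $M^{-1}a_i\partial_x$ and use
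\[ |V(x)-V(x-y)|\lesssim(\sqrt M|y|)^{1/2}\big(V^*(x)+V^*(x-y)\big).\]
As $\|V\|_{L^\infty}\lesssim\sqrt M$, we obtain
\begin{equation}\label{f2}
\begin{aligned}
|\mathcal E|\lesssim{}&(M/d')^{2\eps}\|W\|_{L^\infty}\Big(\psi^\sharp_\xi+\big(\sqrt M/d'\big)^{1/2}\psi^\flat_\xi\Big)\\
&+\sqrt M\int|W'||a_1w||a_2w|.
\end{aligned}
\end{equation}
We use \eqref{f1} if $d<N^{3/4}$ and \eqref{f2} otherwise, and average over $\xi$. With $M=N$ and $d'=d$, this bounds the contribution of $f$ to (ii).

For (i), put $d_g=d+|g-N|$. Use a partition of unity into pieces of width $\eta M/10$ at frequencies $M\gtrsim N$. The pieces of $(1-N/\xi)_+$ belong to $\cA(dM/N)$, and those of $(1-g/\xi)_+-(1-N/\xi)_+$ belong to $(d_g/N)\cA(dM/N)$. Apply the above with $W=1$, with $a_2$ such a piece and $a_1$ a smooth cutoff. The contribution of $f$ to $\partial_t\Psi(t,N)$ is then $O(N\Phi/d)$, and we include it in $c(t)$. Its contribution to $\partial_t\Psi(t,g)-\partial_t\Psi(t,N)$ is $O(d_g\Phi/d)$.

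\medskip\noindent
\textbf{Step 2: decomposition of the term $Z$.} Fix the term of degree $2j$ in $Z$. For $\xi,\xi'\in(0,\infty)^j$, denote by $z(\xi;\xi')$ its symbol at $(\xi,-\xi')$, and put
\[ \kappa=\sum_l(\xi_l-\xi_l'),\qquad\varrho(\alpha,\beta)=\tfrac12\sum\big(a_1(\alpha)a_2(\beta)+a_2(\alpha)a_1(\beta)\big).\]
By Lemma~\ref{lem:nf}~(ii) and the identity $\overline{z(\xi;\xi')}=z(\xi';\xi)$, its contribution to $S$ is a constant multiple of
\[ T_q(x)=\int e^{i\kappa x}q(\xi,\xi')\prod_l\hat w(\xi_l)\overline{\hat w(\xi_l')}\,d\xi\,d\xi',\]
where, with $e_l$ the coordinate vectors,
\begin{align*}
q=\sum_{l=1}^j\Big[&(\xi_l'+\kappa)\,\varrho(\xi_l'+\kappa,\xi_l')\,z(\xi;\xi'+\kappa e_l)\\
&-(\xi_l-\kappa)\,\varrho(\xi_l,\xi_l-\kappa)\,z(\xi-\kappa e_l;\xi')\Big].
\end{align*}
The essential property of $q$ is that
\begin{equation}\label{qzero}
q=z(\xi;\xi')\sum_l\big(b(\xi_l')-b(\xi_l)\big)\qquad\text{when }\kappa=0.
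\end{equation}

Take a smooth Whitney partition of unity on the complement of the line where all $2j$ coordinates agree. Each piece is supported in a cube with center $(x_1,\dots,x_{2j})$ and dyadic radius $\sigma$. We arrange that the \emph{spread} $\varsigma=\max x_i-\min x_i$ satisfies $10^4n\sigma\leq\varsigma\lesssim\sigma$.

Call a cube \emph{transversal} if two disjoint pairs of the $x_i$ differ by at least $\varsigma/(100j)$. If a cube is not transversal, then all but one of the $x_i$ lie within $\varsigma/(100j)$ of each other, and so $|\kappa|\geq0.9\varsigma$ on the cube. On a transversal cube at frequency $\sim N$, the Cauchy--Schwarz inequality, \eqref{amp} and the covering argument give
\begin{equation}\label{transv}
N^{2-j}\int\prod_i[w]_{x_i,\sigma}\,dx\lesssim\sigma^{-1}\beta_\sigma(x_1).
\end{equation}
Here $\beta_\sigma(g)$ denotes $\iint B\,d\nu$ over pairs with $\ell\sim\sigma$ and $|\xi_1-g|\lesssim\sigma$. All these pairs can be taken with $\xi_1\in[N/4,4N]$. By \eqref{Mprop}, they are $C\Theta$-good if $\cM(t,g,\sigma)\lesssim\Theta$.

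Factors of $q$ that are not smooth are treated as superpositions of translations. A factor $a(\xi_l)$ translates the $l$-th function, and a factor $a(\xi_l-\kappa)$ translates all the other functions by a common amount. The same holds for the primed variables. Suppose the kernels of these factors are $O(k_\sigma)$, and the rest of the symbol is $O(1)$ and smooth at scale $\sigma$. By \eqref{amp}, the corresponding operator is then bounded pointwise by
\begin{equation}\label{rough}
C[w]_{x_l,\sigma}\cdot k_\sigma*\prod_{i\neq l}[w]_{x_i,\sigma},
\end{equation}
and in $L^1$ by $C\int\prod_i[w]_{x_i,\sigma}$.

On a cube with $\sigma\geq d$, the symbol $q$ is a sum of terms of this type, of size $N^{3-j}(\sigma/d)^{2\eps}$, by \eqref{kernel}. On a cube with $\sigma<d$, we subtract from each factor its value at $(x_1,\dots,x_1)$. The resulting constant terms cancel in $q$, and $a_i-a_i(x_1)$, cut off at scale $\sigma$, belongs to $(\sigma/d)\cA(\sigma)$. Thus $q$ is a sum of terms of the same type, of size $N^{3-j}\sigma/d$.

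\medskip\noindent
\textbf{Step 3: proof of (ii).} Call a cube \emph{remote} if $x_1$ is at distance at least $10j\varsigma$ from every node. For each $\sigma$ there are $O(R)$ cubes that are not remote. By \eqref{transv}, a transversal one among them, lying near the node $g$, contributes at most
\[ CN^{2\eps}\,\frac Nd\,\frac d{d+\sigma}\,\beta_\sigma(g)\,\|W\|_{L^\infty}.\]
The sum of these terms is $\lesssim_R(N/d)\Phi\|W\|_{L^\infty}$.

On all other cubes we write $T_q=-i\partial_xT_{q/\kappa}$ and integrate by parts. Where $q\neq0$, we have $|\kappa|\leq12d$ and one coordinate lies within $6d$ of $N$. If the cube is not transversal, it follows that $\varsigma\leq14d$ and $|\kappa|\sim\sigma$. If it is remote, then $\varsigma\leq d$, and there is no node within $10j\varsigma$ of $x_1$. In that case $q$ is smooth at scale $d$ on the box of radius $2\varsigma$ about $(x_1,\dots,x_1)$. It vanishes there when $\kappa=0$, by \eqref{qzero} and because $b$ is affine.

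In both cases all $x_i$ lie within $22d$ of $N$, and $q/\kappa$ is a sum of terms of the above type, of size $N^{3-j}/d$. By \eqref{rough} and \eqref{amp}, the corresponding piece of $T_{q/\kappa}$ is at most
\[ C\frac Nd\,\sigma\mu\sum_i[w]_{x_i,\sigma}^2.\]
The $x_i$ run through a lattice of spacing $\sim\sigma$ with bounded multiplicity. Almost orthogonality therefore gives
\[ \sum_{\text{cubes of radius }\sigma}\ \sum_i[w]_{x_i,\sigma}^2\lesssim k_\sigma*|w_{N,30d}|^2\lesssim(d/\sigma)^\eps[w]_{N,30d}^2.\]
Summing over $\sigma\lesssim d$, we obtain $CN\mu\int|W'|[w]_{N,30d}^2$. This proves (ii).

\medskip\noindent
\textbf{Step 4: proof of (i).} The contribution of $Z$ to $\partial_t\Psi(t,g)$ is an integral over $\kappa=0$ with the symbol \eqref{qzero}, where now $b(\xi)=(\xi-g)_+$. Let $F_\sigma(g)$ be the part coming from cubes of radius $\sigma$. Only transversal cubes meet $\{\kappa=0\}$. Only those within $O(\sigma)$ of $g$ contribute, since $b$ is affine on either side of $g$. On these cubes, $b$ cut off at scale $\sigma$ belongs to $\sigma\cA(\sigma)$. If $\sigma\geq d_g$, then $(\xi-g)_+-(\xi-N)_+$ cut off at scale $\sigma$ belongs to $d_g\cA(d)$. Hence \eqref{transv} and \eqref{kernel} give
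\[ |F_\sigma(g)|\lesssim\beta_\sigma(g),\qquad|F_\sigma(g)-F_\sigma(N)|\lesssim N^\eps\frac{d_g}\sigma\beta_\sigma(N)\quad(\sigma\geq d_g).\]
Include in $c(t)$ the sum of $F_\sigma(N)$ over those $\sigma\geq d$ for which $\cM(t,N,\sigma)\leq C\Theta$. This sum is $O(N\Phi/d)$. If $\cM(t,g,1)\leq\Theta$ and $C$ is large, then by \eqref{Mprop} it contains every $\sigma\geq d_g$. For these scales we use the second bound. For $\sigma<d_g$ we use the first bound at $g$, and also at $N$ when $\sigma$ occurs in the sum. All pairs that appear are $C_1\Theta$-good, and their coefficients are at most $Cd_g/d$ times those in \eqref{Phi}. This proves (i).
\end{proof}

\subsection{A maximum principle}

Let $\Delta_\tau$ denote the centered second difference in $g$. For $0<\tau\leq g/2$,
\begin{equation}\label{second}
\Delta_\tau\Psi(t,g)=\int\big(\tau-|\xi-g|\big)_+|\hat w|^2\frac{d\xi}\xi\gtrsim\frac\tau g\int_{|\xi-g|\leq\tau/2}|\hat w|^2\,d\xi.
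\end{equation}
Also $|\partial_g\Psi|\lesssim g^{-1-2s}$. These two facts imply the following \emph{contact property}, for any $L$ exceeding a large constant. Let $g$ maximize
\[ \Psi(t,g)-a(g-N)-LN^{-2-2s}(g-N)^2\qquad\text{on }[N/2,2N],\]
where $|a|\lesssim N^{-1-2s}$. Then
\begin{equation}\label{contact}
|g-N|\lesssim N/L,\qquad\cM(t,g,1)\lesssim L.
\end{equation}
Indeed, the first bound follows by comparison with $g=N$. For the second, $\Delta_\tau\Psi(t,g)\leq2LN^{-2-2s}\tau^2$ for $\tau\leq N/4$, and larger radii are covered by \eqref{wu}.

We shall differentiate maxima $\Gamma(t)=\max_gF(t,g)$ over compact sets. In each case $F$ is the sum of a function with continuous $\partial_t$ and of finitely many products of an absolutely continuous function of $t$ with a continuous function of $g$. Then $\Gamma$ is absolutely continuous. For almost every $t$ and every maximizer $g$ at time $t$, we have $\Gamma'(t)=\partial_tF(t,g)$, because $\Gamma-F(\cdot,g)$ has a minimum at $t$.

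For a window $(N,d)$ and $\Theta\geq1$, put
\begin{equation}\label{muomega}
\mu=\Theta N^{-2s}\,\frac dN,\qquad\omega=\mu\,\frac dN.
\end{equation}

\begin{lemma}\label{lem:max}
There is a constant $C_0$ with the following property. Let $\Theta'\geq C_0\Theta$, and let $\Phi=\Phi^{C_1\Theta'}$ and $c$ be as in Lemma~\ref{lem:flux} for $\Theta'$. Let $I\subset[0,T]$ be an interval with $\int_I\Phi\,dt\leq\omega$, and suppose that $\cM(t_0,N,d)\leq\Theta$ for some $t_0\in I$. Then $\cM(t,N,d)\leq C_0\Theta$ for all $t\in I$, and
\[ U(t,g):=\omega^{-1}\Big[\Psi(t,g)-\Psi(t_0,N)-\partial_g\Psi(t_0,N)(g-N)-\int_{t_0}^tc\,dt'\Big]\]
satisfies $|U(t,g)|\lesssim1$ for $t\in I$ and $|g-N|\leq4d$.
\end{lemma}

\begin{proof}
Let $\Pi(g)=1+(g-N)^2/d^2$, with $g\in[N/2,2N]$. Since $\partial_g^2\Psi=|\hat w(g)|^2/g$, the hypothesis at $t_0$ gives $0\leq U(t_0,g)\leq C\Pi(g)$. By Lemma~\ref{lem:flux}~(i), $|\partial_tU|\leq C\omega^{-1}\Phi\,\Pi$ wherever $\cM(t,g,1)\leq\Theta'$. Put $\alpha(t)=C\omega^{-1}|\int_{t_0}^t\Phi|\leq C$. For a large constant $\Lambda\geq C$, consider
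\[ \Gamma_+(t)=\max_g\big[U-(\Lambda+\alpha)\Pi\big],\qquad\Gamma_-(t)=\max_g\big[U-(4\Lambda-\alpha)\Pi\big].\]
By \eqref{contact}, all maximizers satisfy $\cM(t,g,1)\lesssim\Lambda\Theta$, and so $\cM(t,g,1)\leq\Theta'$ if $C_0$ is large. As $t$ moves away from $t_0$, therefore, $\Gamma_+$ does not increase and $\Gamma_-$ does not decrease. Thus $\Gamma_+\leq0$ and $\Gamma_-\geq-4\Lambda$ on $I$.

The first inequality gives $U\leq2\Lambda\Pi$. At a maximizer $g_*$ for $\Gamma_-(t)$, the second gives $U(t,g_*)\geq3\Lambda\Pi(g_*)-4\Lambda$. Hence $\Pi(g_*)\leq4$, so $|g_*-N|\leq2d$. The bound on $\cM(t,N,d)$ now follows from \eqref{Mprop}. Finally, convexity gives $U(t,g)\geq2U(t,g_*)-U(t,2g_*-g)\geq-C$ for $|g-N|\leq4d$.
\end{proof}

\subsection{Construction of the interaction functional}

A pair with $\ell\geq1$ determines two windows $(\xi_j,d_j)$. We denote the associated quantities by $\Phi_j^\Theta$, $\mu_j$ and $\omega_j$. Let $\mathcal G(\Theta)$ be the set of times at which the pair is $\Theta$-good.

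\begin{proposition}\label{prop:int}
Let $R\geq10$ be an integer. For every pair with $\ell\geq1$, every $\Theta\geq1$ and every $y$,
\begin{equation}\label{int}
\begin{aligned}
\int_{\mathcal G(\Theta)}B_y\,dt\leq{}&C_R\log(2\xi_1)\,\mu_1\mu_2\Big(1+\sum_{j=1,2}\frac1{\omega_j}\int_0^T\Phi_j^{C_R\Theta}\,dt\Big)\\
&+\big(CR^{-1/2}+C_R\Theta\xi_1^{-s/2}\big)\int_{\mathcal G(C_0\Theta)}B_y^+\,dt.
\end{aligned}
\end{equation}
For a low pair the same holds with $\mu_2=1$ and with the term $j=2$ replaced by $\fB_*$.
\end{proposition}

\begin{proof}
We first treat a pair that is not low. Let $\Theta'=C_R'\Theta$, where $C_R'\geq C_0$ is determined in Step~2, and write $\Phi_j=\Phi_j^{C_1\Theta'}$. Divide $[0,T]$ into at most $1+\sum_j\omega_j^{-1}\int\Phi_j$ intervals $I$ with $\sum_j\omega_j^{-1}\int_I\Phi_j\leq1$. We need only consider intervals that meet $\mathcal G(\Theta)$. On such an interval Lemma~\ref{lem:max} applies to both windows. It gives $I\subset\mathcal G(C_0\Theta)$ and two functions $U_1,U_2$, and the mass within $30d_j$ of $\xi_j$ is $O(\mu_j)$. It suffices to prove
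\begin{equation}\label{intI}
\int_IB_y\,dt\leq C_R\log(2\xi_1)\mu_1\mu_2+\big(CR^{-1/2}+C_R\Theta\xi_1^{-s/2}\big)\int_IB_y^+\,dt.
\end{equation}

\medskip\noindent
\textbf{Step 1: the densities.} Let $(N,d)$ be either window. For $|i|\leq3R$ put $z_i=N+id/R$, and let $g_i$ be a variable node with $|g_i-z_i|\leq d/(4R)$. Set
\[ a_0(\xi)=\chi\Big(\frac{\xi-N}d\Big),\qquad\tilde a(\xi)=\chi\Big(\frac{\xi-N}{3d}\Big).\]
Let $b$ be the piecewise linear interpolant of $\xi a_0(\xi)^2$ at the nodes, extended by zero. Define
\[ r=\frac b\xi-a_0^2,\qquad\rho=|a_0(D)w|^2+\Re\big(\overline{\tilde a(D)w}\,r(D)w\big).\]
Since $\tilde a=1$ on the support of $r$, this is a density \eqref{density} with the given $b$, adapted to the nodes. We have $r\in\cA(d)$ uniformly in $R$, and $\|r\|_{L^\infty}\lesssim R^{-2}$. Therefore
\begin{equation}\label{rsmall}
|\check r(x)|\lesssim\min(R^{-2}d,\,d^{-1}x^{-2})\lesssim R^{-1/2}k_d(x),
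\end{equation}
and the same holds for $d^{-1}(\xi-N)r(\xi)$. Also $|\rho|\lesssim[w]_{N,30d}^2$ and $\|\rho\|_{L^1}\lesssim\mu$.

Let $\rho_1,\rho_2$ be the densities of the two windows, and let $\mathbf g=(g_{ji})$ denote all their nodes. Put
\[ h(t,\mathbf g)=\iint_{x>x'}\rho_1(t,x+y)\rho_2(t,x')\,dx\,dx'=O(\mu_1\mu_2).\]
With $0<\gamma\leq1$ and $\Lambda$ to be chosen, define
\[ \Gamma(t)=\max_{\mathbf g}\bigg\{\sum_{j,i}\Big[U_j(t,g_{ji})-\Lambda\frac{(g_{ji}-z_{ji})^2}{d_j^2}\Big]+\frac{\gamma\,h(t,\mathbf g)}{\mu_1\mu_2}\bigg\}.\]
Take $\Lambda=CR^2$ with $C$ large. Comparison with $g_{ji}=z_{ji}$ shows that every maximizer satisfies $|g_{ji}-z_{ji}|\leq d_j/(8R)$. Moreover $|\Gamma|\lesssim_R1$ on $I$.

\medskip\noindent
\textbf{Step 2: the nodes of a maximizer are good.} Let $g$ be a node of a maximizer. By symmetry we may suppose that it belongs to the first window, and we write $d=d_1$. Put $\mathfrak m=\cM(t,g,1)/\Theta$, which is finite. For $1\leq\tau\lesssim d$ we have
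\begin{equation}\label{mtau}
\int_{|\xi-g|\leq\tau}|\hat w|^2\,d\xi\lesssim\mathfrak m\mu_1\tau/d.
\end{equation}
Write $h=\int W\rho_1$, where $\|W\|_{L^\infty}+\|W'\|_{L^1}\lesssim\mu_2$, and let $2\leq\tau\leq d/(8R)$. Only $r$ depends on $g$. The value $r(\xi)$ is Lipschitz in $g$, and smooth at scale $d/R$ as long as $g\neq\xi$. Hence
\[ |\Delta_\tau r(\xi)|\lesssim_R\frac\tau d\,1_{\{|\xi-g|\leq\tau\}}+\frac{\tau^2}{d^2}.\]
We next claim that
\[ \big\|\mathcal F(W\tilde a(D)w)\big\|_{L^2(|\xi-g|\leq\tau)}\lesssim\mu_2\log(2\xi_1)\,(\mathfrak m\mu_1\tau/d)^{1/2}.\]
For the frequencies of $w$ within $2\tau$ of $g$, this follows from \eqref{mtau} and the bound on $\|W\|_{L^\infty}$. For the others we use $|\hat W(\xi)|\lesssim\mu_2/|\xi|$. By \eqref{mtau} and the Cauchy--Schwarz inequality, each of the $O(\log2\xi_1)$ dyadic shells about $g$ contributes $O(\mu_2(\mathfrak m\mu_1/d)^{1/2})$ pointwise. This proves the claim. It follows that
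\[ |\Delta_\tau h|\lesssim_R\mu_1\mu_2\,(\tau/d)^2\big(1+\mathfrak m\log2\xi_1\big).\]
At a maximizer, $\Delta_\tau U_1\leq2\Lambda\tau^2/d^2+\gamma|\Delta_\tau h|/(\mu_1\mu_2)$. Thus \eqref{second} gives
\[ \int_{|\xi-g|\leq\tau/2}|\hat w|^2\,d\xi\lesssim_R\frac{\mu_1\tau}d\big(1+\gamma\mathfrak m\log2\xi_1\big).\]
Radii larger than $d/(16R)$ are controlled by Lemma~\ref{lem:max}. We conclude that $\mathfrak m\leq C_R''(1+\gamma\mathfrak m\log2\xi_1)$, where $C_R''\geq C_0$ does not depend on $\Theta'$. Choose $\gamma=(2C_R''\log2\xi_1)^{-1}$ and $C_R'=2C_R''$. Then $\cM(t,g,1)\leq\Theta'$.

\medskip\noindent
\textbf{Step 3: the time derivative.} By Step~2, Lemma~\ref{lem:flux} applies at a maximizer. Part (i) gives, for almost every $t\in I$,
\begin{equation}\label{dh1}
\partial_th\leq\frac{\mu_1\mu_2}\gamma\Big(\Gamma'+C_R\sum_j\frac{\Phi_j}{\omega_j}\Big).
\end{equation}
On the other hand, with the quantities of the first window translated by $y$,
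\[ \partial_th=\int(J_1\rho_2-\rho_1J_2)\,dx+\int W_1S_1\,dx+\int W_2S_2\,dx,\]
where $W_1=\int_{-\infty}^x\rho_2$ and $W_2=\int_x^\infty\rho_1$. In the first integral, the terms without $r$ add up to
\[ 2\Im\int\overline{v^1\overline{v^2}}\;\partial_x\big(v^1\overline{v^2}\big)\,dx\geq B_y,\]
because $v^1\overline{v^2}$ has frequencies at least $\ell/2$. In the other terms we write $\partial_x=i\xi_j+(\partial_x-i\xi_j)$ in the current \eqref{current}. The first parts combine to a multiple of $\xi_1-\xi_2=\ell$, and the second parts cost $O(d_j)$. By \eqref{rsmall}, these terms are $O(R^{-1/2}B_y^+)$.

Finally, Lemma~\ref{lem:flux}~(ii) and \eqref{muomega} give
\[ \Big|\int W_jS_j\,dx\Big|\lesssim_R\mu_1\mu_2\frac{\Phi_j}{\omega_j}+\frac{d_j}\ell\big(\Theta m_j+\xi_j^{-1/4}\big)B_y^+.\]
Since $d_j/\ell\lesssim\xi_j/\xi_1$, the coefficient of $B_y^+$ is $O(\Theta\xi_1^{-s/2})$. Combining these bounds with \eqref{dh1} and integrating over $I$, we obtain \eqref{intI}.

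For a low pair we take $\rho_2=(v^2)^2$, use no nodes for it, and put $J_2=0$ and $S_2=\partial_t\rho_2$. The computation of the main term is unchanged because $v^2$ is real. If $v^2=\check\chi$, then $S_2=0$. If $v^2=u_{\leq1}$, then $\|S_2\|_{L^1([0,T]\times\R)}\lesssim\fB_*$ by \eqref{mbo}, duality, and \eqref{lowf} with $K=1$. Thus the terms $\int W_2S_2$ contribute $O(\mu_1\fB_*)$ in total over all intervals.
\end{proof}

\subsection{Closing the estimates}

For dyadic $N$ and $\Theta\geq1$, define
\[ \cD(N,\Theta)=\int_0^T\iint_{\substack{N\leq\xi_1\leq2N\\ \Theta\text{-good at time }t}}B\,d\nu\,dt,\qquad\fD=\sup_{N,\Theta}N^{3s}\Theta^{-p}\cD(N,\Theta).\]
By \eqref{trivial}, $\cD(N,\Theta)\lesssim N^{2-4s}$, and $\fD$ is finite because $u$ is smooth. For any window, \eqref{Phi} and \eqref{psi} give
\begin{equation}\label{Phiint}
\int_0^T\Phi^\Theta dt\lesssim N^{-2s+4\eps}\Big(\Theta^pN^{-s}\fD+\fB_*\big(N^{-s/2}+\vartheta\big)\Big).
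\end{equation}

\begin{proposition}\label{prop:close}
We have $\fB+\fD\lesssim1$.
\end{proposition}

\begin{proof}
Let $N_R$ be a large constant depending on $R$.

\medskip\noindent
\textbf{Step 1: $\fD\lesssim_R\fB_*$.} If $N\leq N_R$ or $\Theta>N^{s/4}$, then $N^{3s}\Theta^{-p}\cD(N,\Theta)\lesssim_R1$, since $ps/4=2$. Suppose that $N>N_R$ and $\Theta\leq N^{s/4}$.

Pairs with $\ell\geq\eta\xi_1/2$ contribute $O(\fB_*N^{-4s+2\eps})$ to $\cD(N,\Theta)$, by \eqref{Bstar}. Pairs with $\ell\leq1$ contribute $O(N^{-4s})$, by \eqref{trivial} and the bound $\int\|v^1\|_{L^2}^2d\xi_1\lesssim\ell N^{-2s}$ for fixed $\ell$.

For the other pairs $d_1=d_2=\ell/1000=:d$, and $B=\int B_y\,(k_d*k_d)(y)\,dy$. We integrate \eqref{int} against $(k_d*k_d)(y)\,dy\,d\nu$. Note that
\[ \iint\mu_1\mu_2\,d\nu\lesssim\Theta^2N^{-4s},\qquad\frac{\mu_1\mu_2}{\omega_j}\sim\Theta N^{-2s}.\]
Moreover, for fixed $\xi'\sim N$,
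\[ \iint\frac d{d+|\xi'-\xi_j|}\,d\nu\lesssim\log^2N,\qquad\iint\frac dN\,d\nu\lesssim\log N.\]
By Fubini's theorem and \eqref{psi}, it follows that
\[ \iint\int_0^T\Phi_j^{C_R\Theta}\,dt\,d\nu\lesssim N^{2\eps}\log^2N\Big(\sum_{N'\sim N}\cD(N',C_R\Theta)+\fB_*N^{-2s+2\eps}\Big).\]
By the covering argument and \eqref{Mprop}, the integral of $B_y^+$ over the $C_0\Theta$-good pairs is at most $C\sum_{N'\sim N}\cD(N',C\Theta)$, with $C$ independent of $R$. Altogether,
\[ N^{3s}\Theta^{-p}\cD(N,\Theta)\leq\big(CR^{-1/2}+C_R\Theta N^{-s/2}+C_R\Theta N^{-2s+3\eps}\big)\fD+C_R\fB_*.\]
For $R$ large, and then $N_R$ large, the coefficient of $\fD$ is at most $1/2$. Hence $\fD\lesssim_R\fB_*$.

\medskip\noindent
\textbf{Step 2: $\fB\lesssim1$.} Take any pair, possibly low, and put $\Theta=C\xi_1/\ell$. By \eqref{Mprop}, the pair is $\Theta$-good at all times if $C$ is large. If $\xi_1\leq N_R$ or $\Theta>\xi_1^{s/4}$, then \eqref{trivial} bounds its contribution to $\fB$ by $C_R$.

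Otherwise $\ell\geq1$, and Proposition~\ref{prop:int} applies. For each of its windows we have $d_j/\xi_j\sim1/\Theta$, and so
\[ \mu_j\sim m_j,\qquad\omega_j\sim m_j/\Theta,\qquad\vartheta_j\lesssim\Theta^{1/2}\xi_j^{-1/8}.\]
By \eqref{Phiint} and Step~1, $\omega_j^{-1}\int\Phi_j^{C_R\Theta}dt\lesssim_R\Theta^{p+1}\fB_*$. By the covering argument, $\int B_y^+dt\lesssim\Theta^{p+1}\xi_1^\eps m_1m_2\fB$. We insert these bounds in \eqref{int} and take the supremum over pairs and $y$. This gives
\[ \fB\leq C_R\fB^{1-\eps/2}+\big(CR^{-1/2}+C_RN_R^{-s/4}\big)\fB.\]
Fix $R$, and then $N_R$, large enough for Step~1 and so that the last coefficient is at most $1/2$. Since $\fB$ is finite, we obtain $\fB\lesssim1$, and then $\fD\lesssim1$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:key}]
Estimate \eqref{key2} follows from Lemma~\ref{lem:bil}~(ii) with $\check\chi$. For \eqref{key3}, we differentiate $\|u_{\leq K}\|_{H^s}^2$ and split $u^3=(u_{\leq M})^3+(u^3-(u_{\leq M})^3)$. Bernstein's inequality and \eqref{lowf} on $[0,t]$ bound the increment by $C_K(tM^{1/2}+M^{-1})$ for all $M\gg K$. Choosing $M\sim_Kt^{-2/3}$ gives \eqref{key3}.

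It is enough to prove \eqref{key1} at a large frequency $N$. Take the window with $d=10^{-3}\eta N$, for which $\vartheta=N^{-1/8}$, and put
\[ \Gamma(t)=\max_{N/2\leq g\leq2N}\big[\Psi(t,g)-N^{\delta-2-2s}(g-N)^2\big].\]
Since $|\partial_g\Psi|\lesssim N^{-1-2s}$, we have $0\leq\Gamma(t)-\Psi(t,N)\lesssim N^{-2s-\delta}$. By \eqref{contact}, every maximizer satisfies $\cM(t,g,1)\lesssim N^\delta$. Lemma~\ref{lem:flux}~(i) therefore gives $|\Gamma'|\lesssim\Phi^{CN^\delta}$. As $p\delta=s/2$, we deduce from \eqref{Phiint} and Proposition~\ref{prop:close} that
\[ |\Gamma(t)-\Gamma(0)|\lesssim N^{-2s+4\eps}\big(N^{-s/2}+N^{-1/8}\big)\lesssim N^{-2s-\delta}.\]
Finally, $|\Psi_u(t,N)-\Psi_w(t,N)|\lesssim N^{-4s}$ by \eqref{wu}. This proves \eqref{key1}.
\end{proof}

\end{document}
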